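\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\adv}{{\rm adv}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\free}{{\rm free}}
\newcommand{\Banach}{\mathscr{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The non-relativistic limit of light cone interactions and of the ladder Bethe--Salpeter equation in 1+3 dimensions}
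\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study multi-time integral equations for $N$ scalar particles which interact along light cones or through the Feynman propagator of a massless field. The second case is the ladder Bethe--Salpeter equation in Minkowski spacetime. Both are meant to be relativistic versions of the Schr\"odinger equation with Coulomb potentials. We prove that their solutions do converge to the Schr\"odinger evolution as the speed of light tends to infinity. This holds for any number of particles with distinct masses, all real couplings, all square integrable data and all finite time intervals, without an ultraviolet cutoff. For $N\geq4$ the equation must contain counterterms for disjoint pairs: we show that the previously proposed sum of pair interactions has a different, non-unitary limit. We also obtain an $L^2$-based existence and uniqueness theory for light cone interactions with arbitrary positive masses. The main tool is an estimate for wave functions on the light cone which is uniform in the speed of light.
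\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper determines the limit, as the speed of light $c$ tends to infinity, of the solutions of
\be
\psi(x,y)=\psi^\free(x,y)+i\lambda\int d^4x'\,d^4y'\;G_1(x-x')\,G_2(y-y')\,D(x'-y')\,\psi(x',y')
\label{eq:inteq}
\ee
and of its counterpart for $N$ particles. The unknown is a multi-time wave function, which depends on one spacetime point per particle. The given function $\psi^\free$ solves the Klein--Gordon equation in each variable, $G_1,G_2$ are Green's functions of these equations, and $D$ is a Green's function of the wave equation. Two choices are of particular interest.
\begin{itemize}
\item With retarded $G_j$ and $D(t,\vx)=c\,\delta(c^2t^2-|\vx|^2)$, Eq.~\eqref{eq:inteq} is Lienert's equation for direct interactions along light cones \cite{L18}, a quantum analog of Wheeler--Feynman electrodynamics.
\item With Feynman propagators throughout, it is the inhomogeneous Bethe--Salpeter equation \cite{SB} in the ladder approximation, that is, the Wick--Cutkosky model \cite{Wick,Cut}.
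\end{itemize}
The physical case for either equation rests on a formal computation. For large $c$, the kernel $D$ approaches $\delta(t)/|\vx|$. If one also discards the negative frequencies in $G_j$, then \eqref{eq:inteq} at equal times turns into Duhamel's formula for the Schr\"odinger equation with the potential $\lambda/|\vx_1-\vx_2|$.

To make this a statement about solutions, one needs bounds which are uniform in $c$. Such bounds usually come from a conserved positive quantity, and none is available here. The equation has memory, it is not generated by a Hamiltonian, and it couples positive to negative frequencies through a kernel which is singular on the whole light cone. We obtain the bounds from a dispersive estimate instead, and then prove the limit for any number of particles with distinct masses.

\subsection{Previous works}

Lienert and Tumulka \cite{LT1,LT2} proved existence and uniqueness for \eqref{eq:inteq} with bounded or weakly singular kernels. Dirac particles with regular kernels were treated in \cite{LND}. The closest work, and our starting point, is the paper of Lienert and N\"oth \cite{LN}. They solved the retarded equation with the delta kernel for $N$ particles in weighted $L^\infty$ spaces, after cutting off spacetime before $t=0$. Their bounds deteriorate as $c\to\infty$. They left an $L^2$-based theory as an open problem, and they pointed out that the time evolution problem for the Wick--Cutkosky model was unresolved as well. The Schr\"odinger limit is discussed in \cite{L18,LN} only formally. Conservation of probability for related Dirac equations is studied in \cite{L22}.

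The literature on the Wick--Cutkosky model deals mainly with states of fixed total four-momentum, using a Wick rotation \cite{Wick,Cut,Nak} or an integral representation and numerics \cite{KW,KC}. In that setting the Balmer formula at weak coupling goes back to \cite{Wick,Cut}. It is also known that a sum of pair kernels counts diagrams more than once when $N\geq4$, and that counterterms repair this \cite{KK,Bij,HEF}. Our $N$-particle equation uses these counterterms. Their general form is the inversion formula of Cartier and Foata \cite{CF}.

The Schr\"odinger equation with pair potentials has been derived rigorously from the Nelson model \cite{Dav,Hir,Teu}, which is not Lorentz invariant. Dimock \cite{Dim} treated the two-particle non-relativistic limit of $P(\phi)_2$ field theories in 1+1 dimensions. We know of no earlier proof of the limit for the dynamics \eqref{eq:inteq}, even for $N=2$.

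Our proof borrows four tools. These are Fock's stereographic projection \cite{Fock}, which Cutkosky applied to the Euclidean equation; Fourier restriction norms and the superposition of free waves \cite{Bou,KM}; the bisection argument of Christ and Kiselev \cite{CK}; and the use of Kato smoothing \cite{KY} to sum a Dyson series with Coulomb potentials, as in \cite{FKS}.

\subsection{Overview of the paper}

Sec.~\ref{sec:formulation} defines the equations and the function spaces. Sec.~\ref{sec:results} states the results. Thm.~\ref{thm:bound} is the uniform two-particle estimate, and Thm.~\ref{thm:existence} gives existence and uniqueness for $N$ particles. The main result is Thm.~\ref{thm:limit}, the convergence to the Schr\"odinger evolution. Thm.~\ref{thm:pairsum} shows that the $N$-particle equation of \cite{L18,LN} has the wrong limit for $N\geq4$. The proofs are given in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusions} describes what remains open.

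\section{Precise formulation of the problem}
\label{sec:formulation}

We set $\hbar=1$ and keep $c\geq1$ as a parameter. The masses $m_j>0$, the couplings $\lambda_{ij}\in\CC$ for $1\le i<j\le N$, and the time $T>0$ do not depend on $c$. We write $x=(t,\vx)$, $d^4x=dt\,d^3\vx$, $p\cdot x=p^0t-\vp\cdot\vx$ and $\langle\sigma\rangle=(1+\sigma^2)^{1/2}$. A hat denotes the unitary Fourier transform with kernel $e^{ip\cdot x}$, and $\theta$ is the Heaviside function.

\paragraph{Green's functions and kernels.}
We regard
\be
E_j(\vp)=\sqrt{m_j^2c^4+c^2|\vp|^2},\qquad \rho_j(\vp)=\sqrt{m_jc^2/E_j(\vp)}
\ee
as Fourier multipliers in $\vx_j$. The retarded and the Feynman Green's function of the Klein--Gordon operator $(\partial_t^2+E_j^2)/(2m_jc^2)$ are
\be
G_j^\ret(t)=i\rho_j^2\,\theta(t)\big(e^{-iE_jt}-e^{iE_jt}\big),\qquad G_j^F(t)=i\rho_j^2\,e^{-iE_j|t|}.
\label{eq:green}
\ee
We use the same type for all particles, and speak of the \emph{retarded case} and the \emph{Feynman case}. In both cases $D$ may be any of the four kernels
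\be
D^{\ret/\adv}(x)=\frac{\delta(t\mp|\vx|/c)}{|\vx|},\quad D^\sym=\frac{D^\ret+D^\adv}{2},\quad D^F=D^\sym+i\!\int\! e^{-ik\cdot x}d\nu(k).
\ee
Here $d\nu(k)=(2\pi)^{-2}\delta(q(k))\,d^4k$ with $q(k)=|\vk|^2-(k^0/c)^2$. All four solve $(c^{-2}\partial_t^2-\Delta)D=4\pi\delta$. We have $D^\sym=c\,\delta(c^2t^2-|\vx|^2)$ and
\be
D^\ret-D^\adv=2i\int e^{-ik\cdot x}\sgn(k^0)\,d\nu(k).
\label{eq:commutator}
\ee

\paragraph{The $N$-particle equations.}
The interaction of the pair $e=\{i,j\}$, $i<j$, is given by
\be
A^e\psi=i\lambda_{ij}\int_{([0,T]\times\R^3)^2}\!\! d^4x_i'\,d^4x_j'\;G_i(x_i-x_i')\,G_j(x_j-x_j')\,D(x_i'-x_j')\,\psi(..,x_i',..,x_j',..).
\label{eq:Ainformal}
\ee
Everything here is Poincar\'e invariant except the time interval. In the retarded case the upper limit $T$ has no effect at earlier times, so only the cutoff at $t=0$ from \cite{LN} is present. In the Feynman case the interaction is switched on at time $0$ and off at time $T$.

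The equation proposed in \cite{L18} and solved in \cite{LN} is the \emph{pair sum equation}
\be
\psi=\psi^\free+\sum_eA^e\psi .
\label{eq:pairsum}
\ee
A \emph{matching} is a set $M$ of mutually disjoint pairs. The operators $A^e$ with $e\in M$ commute, and we denote their product by $A^M$. The \emph{ladder equation} is
\be
\psi=\psi^\free+\sum_{M\neq\emptyset}(-1)^{|M|+1}A^M\psi,
\label{eq:ladder}
\ee
where the sum runs over matchings. The two equations coincide for $N\le3$, and for $N=2$ both are \eqref{eq:inteq}.

\paragraph{Function spaces.}
Fix $a=11/20$ and $b=2/5$, so that $3/8<b<1/2<a<1-b$. Let $\cH^\beta=H^\beta(\R;L^2(\R^3;\CC^2))$, and let $\cY_j$ be the space of restrictions of functions in $\cH^a$ to $[0,T]$. For $u=(u_+,u_-)$ put
\be
(\Phi_ju)(t)=\rho_j\big(e^{-iE_jt}u_+(t)+e^{iE_jt}u_-(t)\big).
\ee
Let $\cY=\cY_1\otimes\dots\otimes\cY_N$ be the Hilbert tensor product, and let $\Phi=\Phi_1\otimes\dots\otimes\Phi_N$. The space $\cY$ does not depend on $c$. Our solution space is
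\be
\Banach_c=\Phi\cY,\qquad \|\psi\|_{\Banach_c}=\inf\{\|u\|_{\cY}:\Phi u=\psi\}.
\ee
Since $a>1/2$ and $\rho_j\le1$, both $\cY$ and $\Banach_c$ embed into $C([0,T]^N;L^2)$, uniformly in $c$. Functions $u$ which are constant in time give all free solutions of finite Lorentz invariant norm, that is, those with Cauchy data in the $N$-fold tensor power of $H^{1/2}\oplus H^{-1/2}$.

\paragraph{Definition of the integral operators.}
Let $\chi$ be the indicator function of $[0,T]$. Multiplication by $\chi$ is bounded on $H^\beta(\R)$ for $|\beta|<1/2$ \cite{Str}. Mollifications of $\chi$ are averages of its translates, so as multipliers they converge strongly to $\chi$. Define
\be
(I_jf)_+(t)=\int_0^tf_+,\qquad (I_jf)_-(t)=\begin{cases}-\int_0^tf_-&\text{in the retarded case,}\\ \int_t^Tf_-&\text{in the Feynman case.}\end{cases}
\ee
For $f\in\cH^{-b}$ these are convolutions of $\chi f_\pm$ with a step function, and $I_j:\cH^{-b}\to\cY_j$ is bounded. By \eqref{eq:green}, integration against $G_j$ over $[0,T]\times\R^3$ is the operator $i\Phi_jI_j\Phi_j^*$. We therefore set
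\be
B^e=\Phi_i^*\Phi_j^*\,D(x_i-x_j)\,\Phi_i\Phi_j,\qquad \sA^e=-i\lambda_{ij}\,I_iI_j\,B^e\,\chi(t_i)\chi(t_j).
\label{eq:defA}
\ee
At first $B^e$ maps Schwartz functions to distributions. Thm.~\ref{thm:bound} extends it to a bounded operator $\cH^b\otimes\cH^b\to\cH^{-b}\otimes\cH^{-b}$. This operator commutes with multiplication by test functions of $t_i$ or $t_j$ and hence, by mollification, with indicator functions of intervals.

It follows that $\sA^e$ is bounded on $\cY_i\otimes\cY_j$. It acts on $\cY$ with the same norm. It annihilates the kernels of $\Phi_i$ and $\Phi_j$ and commutes with the other $\Phi_k$, so it preserves the kernel of $\Phi$. Thus $A^e\Phi u:=\Phi\sA^eu$ defines a bounded operator on $\Banach_c$. This is the meaning of \eqref{eq:Ainformal}. For Schwartz functions and the three delta kernels it agrees with the literal one.

\section{Results}
\label{sec:results}

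\subsection{The two-particle estimate}

Let $\sigma_j=|p_j^0|-E_j(\vp_j)$ be the distance in energy from the mass shell, and put
\be
\|\psi\|_\beta^2=\int d^4p_1\,d^4p_2\;\frac{\langle\sigma_1\rangle^{2\beta}\langle\sigma_2\rangle^{2\beta}}{\rho_1^2\,\rho_2^2}\,|\hat\psi(p_1,p_2)|^2 .
\ee

\begin{theorem}[Uniform bound on the light cone]
\label{thm:bound}
Let $\beta>3/8$ and $m_1\ne m_2$. There is a constant $C=C(\beta,m_1,m_2)$ such that, for all $c\geq1$, each of the four kernels $D$ and all Schwartz functions $\phi,\psi$ on $\R^8$,
\be
\Big|\int d^4x\,d^4y\;\overline{\phi(x,y)}\,D(x-y)\,\psi(x,y)\Big|\le C\,\|\phi\|_\beta\|\psi\|_\beta .
\label{eq:bound}
\ee
For $m_1=m_2$ the same holds with $Cc$ in place of $C$.
\end{theorem}

Because $|\sigma_j|\le|p_j^0\mp E_j|$, we have $\|\Phi_1\Phi_2u\|_\beta\le2\|u\|_{\cH^\beta\otimes\cH^\beta}$. Hence for every $\beta>3/8$,
\be
B^e:\cH^\beta\otimes\cH^\beta\to\cH^{-\beta}\otimes\cH^{-\beta}\quad\text{is bounded, uniformly in $c$ if $m_i\neq m_j$.}
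\label{eq:Bbound}
\ee

\paragraph{Remark.} For equal masses the factor $c$ is optimal. Take non-negative bump functions $f,g,h$ and let $\hat\psi(p,P-p)=f(\vp/c)\,g(p^0-E_1(\vp))\,h(P^0,c\vP)$. Then $\sigma_1,\sigma_2$ stay bounded on the support and $\|\psi\|_\beta$ is of order one, whereas a rescaling shows that $\int D^\sym|\psi|^2$ is of order $c$. This function describes a positive and a negative frequency wave which travel together and do not separate.

\subsection{Existence of the $N$-particle dynamics}

The statements which are uniform in $c$ use the condition
\be
m_i\ne m_j\quad\text{whenever }\lambda_{ij}\neq0.
\label{eq:masses}
\ee

\begin{theorem}[Existence, uniqueness and stability]
\label{thm:existence}
Let $N\geq2$ and consider either \eqref{eq:pairsum} or \eqref{eq:ladder}, with any of the four kernels.
\begin{enumerate}
\item[(a)] In the retarded case there is exactly one solution $\psi\in\Banach_c$ for each $\psi^\free\in\Banach_c$. The masses, the couplings, $c$ and $T$ are arbitrary, and the solutions for different $T$ are compatible.
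\item[(b)] In the Feynman case there is exactly one solution if the couplings are sufficiently small, depending on $N$, $c$, $T$ and the masses.
\item[(c)] Assume \eqref{eq:masses}, with arbitrary couplings and $T$. Then there are $c_0$ and $C$ such that, in both cases and for all $c\geq c_0$, there is exactly one solution, and $\|\psi\|_{\Banach_c}\le C\|\psi^\free\|_{\Banach_c}$. In the retarded case one can take $c_0=1$.
\end{enumerate}
\end{theorem}

\paragraph{Remark.} The equation of \cite{LN} with coupling constant $\lambda_{\rm LN}$ and positive masses is the retarded case of \eqref{eq:pairsum} with $c=1$, $D=D^\sym$ and $\lambda_{\rm LN}=16\pi i\,m_im_j\lambda_{ij}$. Part (a) thus gives it an $L^2$-based theory. Every free solution of finite norm, bounded or not, leads to a global solution in $C([0,\infty)^N;L^2(\R^{3N}))$.

\subsection{The non-relativistic limit}

Let the couplings be real. For $S\subset\{1,\dots,N\}$ consider the self-adjoint operator
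\be
H_S=-\sum_{j\in S}\frac{\Delta_j}{2m_j}+\sum_{i,j\in S,\ i<j}\frac{\lambda_{ij}}{|\vx_i-\vx_j|}
\ee
on $L^2(\R^{3N})$, and write $H=H_{\{1,\dots,N\}}$. For $\vt=(t_1,\dots,t_N)$ with $0\le t_1\le\dots\le t_N$ put
\be
\varphi(\vt)=e^{-i(t_N-t_{N-1})H_{\{N\}}}\cdots e^{-i(t_2-t_1)H_{\{2,\dots,N\}}}\,e^{-it_1H}\varphi_0 .
\label{eq:phi}
\ee
Other orderings of the times are treated by relabeling. Thus each particle takes part in the Coulomb dynamics until its own time is reached, and $\varphi(t,\dots,t)=e^{-itH}\varphi_0$.

\begin{theorem}[Convergence to the Schr\"odinger evolution]
\label{thm:limit}
Let $N\geq2$, $T>0$ and $\varphi_0\in L^2(\R^{3N})$. Assume that the couplings are real and that \eqref{eq:masses} holds. In the retarded or the Feynman case, and with any of the four kernels, let $\psi_c$ be the solution of the ladder equation \eqref{eq:ladder} with
\be
\psi^\free(\vt)=\prod_{j=1}^N\rho_j\,e^{-iE_jt_j}\,\varphi_0 .
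\label{eq:data}
\ee
Then
\be
\lim_{c\to\infty}\;\sup_{\vt\in[0,T]^N}\Big\|e^{ic^2\sum_jm_jt_j}\,\psi_c(\vt)-\varphi(\vt)\Big\|_{L^2(\R^{3N})}=0 .
\label{eq:limit}
\ee
\end{theorem}

\paragraph{Remarks.}
\begin{enumerate}
\item \emph{Probability.} In particular $\|\psi_c(\vt)\|_{L^2}\to\|\varphi_0\|_{L^2}$ uniformly in all $N$ times, although no conservation law at finite $c$ is used.
\item \emph{The factor $i$.} For complex couplings the proof still gives a limit, which at equal times solves $i\partial_t\varphi=H\varphi$ in the sense of distributions. A real $\lambda_{\rm LN}$ therefore corresponds to an imaginary Coulomb potential. For Dirac particles, the need for a factor $i$ was noted in \cite{L18}.
\item \emph{Equal masses.} The theorem does not cover interacting particles of exactly equal mass. However, $\varphi$ depends continuously on the masses. By a diagonal argument, for given $\varphi_0$ and $T$ the Coulomb evolution with arbitrary masses $m_j$ is the limit of relativistic evolutions with distinct masses $m_j(c)\to m_j$.
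\end{enumerate}

\subsection{Failure of the pair sum equation}

\begin{theorem}[The wrong limit for $N\geq4$]
\label{thm:pairsum}
In the setting of Thm.~\ref{thm:limit}, the solutions of the pair sum equation \eqref{eq:pairsum} converge in the sense of \eqref{eq:limit} to some function $\widetilde\varphi$. If two disjoint pairs have non-zero couplings, then there are $\varphi_0\in C_c^\infty(\R^{3N})$ and $t\in(0,T]$ such that
\[
\|\widetilde\varphi(t,\dots,t)\|_{L^2}\neq\|\varphi_0\|_{L^2}.
\]
In particular, the limit is not the evolution generated by any self-adjoint operator.
\end{theorem}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:bound}}

We first fix the total momentum and put particle 1 on its mass shell. After a stereographic projection, the kernel becomes $|\xi-\xi'|^{-2}$ on the unit ball, and the mass shell of particle 2 becomes the zero set of a quadratic polynomial. This case can be estimated directly, and the general case follows by superposition. Unless stated otherwise, constants in this subsection depend only on $m_1,m_2$ and $\beta$.

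\subsubsection{Reduction to fixed total momentum}

Call a function \emph{admissible} if its Fourier transform is a bounded Borel function with compact support. It suffices to prove \eqref{eq:bound} for admissible functions, since those with $\hat\psi\in C_c^\infty$ are dense in Schwartz space.

Let $v,w$ be admissible on $\R^4$. For the three delta kernels, $\langle v,Dw\rangle$ denotes the integral of $\bar vw$ against the measure $D$. As $0\le D^\ret,D^\adv\le2D^\sym$, its absolute convergence will follow from the bound for $\int D^\sym|v|^2$ below. For the Feynman kernel, $\langle v,D^Fw\rangle=\langle v,D^\sym w\rangle+i\cN(v,w)$, where
\be
\cN(v,w)=\int F(k)\,d\nu(k),\qquad F(k)=\int d^4p\;\overline{\hat v(p+k)}\,\hat w(p).
\label{eq:N}
\ee
On $\R^8$ we use the same definitions, with the measure $D(x-y)\,d^4x\,d^4y$ and with $(p_1+k,p_2-k)$ in place of $p+k$.

Define $\psi_P$ by $\hat\psi_P(p)=\hat\psi(p,P-p)$. Then $\psi(y+z,y)=(2\pi)^{-2}\int d^4P\,e^{-iP\cdot y}\psi_P(z)$, and Plancherel's theorem in $y$ gives
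\be
\langle\phi,D\psi\rangle=\int d^4P\;\langle\phi_P,D\psi_P\rangle .
\label{eq:fibers}
\ee
We now fix $P$. The functions $E_1,\rho_1,\sigma_1$ are evaluated at $p$, and $E_2,\rho_2,\sigma_2$ at $P-p$. We write $|v|_P=\|\hat v/(\rho_1\rho_2)\|_{L^2}$, so that $\int d^4P\,|\psi_P|_P^2=\|\psi\|_0^2$.

\subsubsection{Free waves on the light cone}

The map $\vp\mapsto\xi=c\vp/(E_1+m_1c^2)$ identifies $\R^3$ with the open unit ball. Put $\Omega=2/(1-|\xi|^2)=1+E_1/(m_1c^2)$. For $p=(E_1(\vp),\vp)$ and $p'=(E_1(\vp'),\vp')$, direct computation gives
\begin{gather}
\vp=m_1c\,\Omega\,\xi,\qquad E_1=\tfrac12m_1c^2\,\Omega\,(1+|\xi|^2),\label{eq:fock1}\\
q(p-p')=m_1^2c^2\,\Omega\,\Omega'\,|\xi-\xi'|^2,\qquad \rho_1^2\,d^3\vp=(m_1c\,\Omega)^3\,d^3\xi .\label{eq:fock2}
\end{gather}
For a Borel set $S\subset\R^3$, regarded as a subset of the ball, define
\be
\cJ(S)=c\sup_{|\xi'|<1}\int_S\frac{\kappa(\xi)\,d^3\xi}{|\xi-\xi'|^2},\qquad \kappa=\Omega\,\rho_2^2 .
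\ee
This quantity depends on $\vP$ but not on $P^0$.

\begin{lemma}
\label{lem:free}
Let $g$ be a bounded, compactly supported Borel function which vanishes outside $S$, and let $v(t,\vz)=\int d^3\vp\;e^{\mp iE_1t+i\vp\cdot\vz}\rho_1\rho_2\,g(\vp)$. Then
\[
\int d^4z\;D^\sym(z)\,|v(z)|^2\le C\,\cJ(S)\,\|g\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the measure $e^{-\varepsilon|\vz|}D^\sym$ is finite, and
\[
\int d^4z\;e^{ik\cdot z}e^{-\varepsilon|\vz|}D^\sym(z)=\operatorname{Re}\frac{4\pi}{(|\vk|-k^0/c-i\varepsilon)(|\vk|+k^0/c+i\varepsilon)} .
\]
If $q(k)>0$, the modulus of this expression is at most $4\pi/q(k)$. This applies to $k=p-p'$ whenever $\vp\ne\vp'$. Put $f=\rho_1\rho_2|g|$, and define $h\geq0$ by $h^2\,d^3\xi=|g|^2\,d^3\vp$. By \eqref{eq:fock2}, $f\,d^3\vp=\rho_2\,h\,(m_1c\,\Omega)^{3/2}d^3\xi$. Monotone convergence as $\varepsilon\to0$ now gives
\[
\int D^\sym|v|^2\le4\pi\iint\frac{f(\vp)f(\vp')}{q(p-p')}\,d^3\vp\,d^3\vp'
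=4\pi m_1c\iint_{S\times S}\frac{\sqrt{\kappa\kappa'}\,h\,h'}{|\xi-\xi'|^2}\,d^3\xi\,d^3\xi' .
\]
The claim follows from $2\sqrt{\kappa\kappa'}\,hh'\le\kappa h'^2+\kappa'h^2$.
\end{proof}

\subsubsection{The mass shell of the second particle}

\begin{lemma}
\label{lem:sublevel}
Let $Q(\xi)=Q_2|\xi|^2+\mathbf Q_1\cdot\xi+Q_0$ have real coefficients, and let $\|Q\|=|Q_2|+|\mathbf Q_1|+|Q_0|>0$. Then for $\varepsilon>0$ and $|\xi'|<1$,
\[
\int_{|\xi|<1,\ |Q(\xi)|\le\varepsilon}\frac{d^3\xi}{|\xi-\xi'|^2}\le C\Big(\frac{\varepsilon}{\|Q\|}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
In polar coordinates about $\xi'$, the integral is at most $\int_{\mathbb S^2}l(\omega)\,d\omega$, where $l(\omega)$ is the measure of $\{r\in[0,2]:|Q(\xi'+r\omega)|\le\varepsilon\}$. If $l(\omega)>0$, this set contains three points with mutual distances at least $l(\omega)/3$. Lagrange interpolation at these points bounds the coefficients of the polynomial in $r$:
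\[
|Q_2|+|\omega\cdot\nabla Q(\xi')|+|Q(\xi')|\le C\varepsilon\,l(\omega)^{-2}.
\]
Write $\nabla Q(\xi')=|\nabla Q(\xi')|\,n$ with a unit vector $n$. Since $|\xi'|<1$, the left side is at least $|\omega\cdot n|\,\|Q\|/C$. The claim follows because $|\omega\cdot n|^{-1/2}$ is integrable over $\mathbb S^2$.
\end{proof}

For $L\geq1$ let $S(P,L)=\{\vp:\big||P^0-E_1|-E_2\big|\le L\}$.

\begin{lemma}
\label{lem:J}
Let $m_1\neq m_2$. Then:
\begin{enumerate}
\item[(a)] $\cJ(S(P,L))\le CL^{1/2}$.
\item[(b)] $\cJ(S(P,L)\cap\{E_1\le E_2\})\le CL^{1/2}(1+|\vP|/c)^{-1/2}$.
\item[(c)] For fixed $L$ and $\Lambda$, we have $\cJ(S(P,L))\to0$ as $c\to\infty$, uniformly for $|\vP|\le\Lambda c$ and $|P^0|\le c|\vP|+3L$.
\end{enumerate}
For $m_1=m_2$, (a) holds with $Cc$ in place of $C$.
\end{lemma}

\begin{proof}
Measure energies in units of $c^2$ and momenta in units of $c$. This leaves $\xi$, $\Omega$ and $\kappa$ unchanged, replaces $L$ by $\ell=L/c^2$, and removes $c$ from all formulas except the prefactor of $\cJ$. In these units $\kappa=m_2\Omega/E_2$ and $|E_1-E_2|\le|m_1-m_2|+|\vP|$. Hence
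\be
C^{-1}(1+|\vP|)^{-1}\le\kappa\le C(1+|\vP|).
\label{eq:kappa}
\ee
Put $P^2=(P^0)^2-|\vP|^2$ and $\mu=P^2+m_1^2-m_2^2$. By \eqref{eq:fock1},
\begin{gather}
(P^0-E_1)^2-E_2^2=\mu-2P^0E_1+2\vP\cdot\vp=\Omega\,Q_P(\xi),\label{eq:Q}\\
Q_P(\xi)=\tfrac12\mu\,(1-|\xi|^2)-m_1P^0(1+|\xi|^2)+2m_1\vP\cdot\xi .\nonumber
\end{gather}
The norm $\|Q_P\|$ is comparable to $|\mu|+|P^0|+|\vP|$. As $m_1\ne m_2$, the number $\mu$ stays away from zero when $P$ is small. Therefore
\be
\|Q_P\|\geq(1+|\vP|)/C\qquad\text{for all }P\in\R^4 .
\label{eq:Qlower}
\ee

Let $\vp\in S(P,L)$. If $E_2\geq\ell$, the left side of \eqref{eq:Q} has modulus at most $3\ell E_2$, so that $\kappa|Q_P|\le3m_2\ell$. If $E_2<\ell$, we use $\widetilde P=(E_1(\vP),\vP)$ instead of $P$. Since $|E_1(\vP)-E_1(\vp)|\le|\vP-\vp|\le E_2$, we get $\Omega|Q_{\widetilde P}|\le E_2^2\le\ell E_2$. Thus
\[
S(P,L)\subset\{\kappa|Q_P|\le3m_2\ell\}\cup\{\kappa|Q_{\widetilde P}|\le m_2\ell\}.
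\]
By Lemma~\ref{lem:sublevel} and \eqref{eq:Qlower}, the part of $S(P,L)$ where $2^n\le\kappa<2^{n+1}$, $n\in\mathbb Z$, contributes to $\cJ$ at most
\[
Cc\,2^n\Big(\frac{2^{-n}\ell}{1+|\vP|}\Big)^{1/2}=C\Big(\frac{2^nL}{1+|\vP|}\Big)^{1/2}.
\]
Summing over the values of $n$ allowed by \eqref{eq:kappa} proves (a). If $E_1\le E_2$, then $\kappa\le C$, and the same sum proves (b). For equal masses, \eqref{eq:Qlower} still holds when $|\vP|\geq1$, and for $|\vP|<1$ the bound \eqref{eq:kappa} alone gives $\cJ\le Cc$.

For (c), let constants depend also on $L$ and $\Lambda$, and let $c$ be large. Then $\ell\le m_2\le E_2$, so $S(P,L)\subset\{|Q_P|\le C\ell\}$ by \eqref{eq:kappa}. Moreover $\|Q_P\|\le C$ and $P^2\le\frac12(m_1-m_2)^2$. If $Q_2$ denotes the leading coefficient of $Q_P$, then
\[
|\nabla Q_P|^2-4Q_2\,Q_P=\mu^2-4m_1^2P^2=\big((m_1+m_2)^2-P^2\big)\big((m_1-m_2)^2-P^2\big).
\]
The right side is at least $\frac14(m_1-m_2)^4$. Hence $|\nabla Q_P|\geq1/C$ on $S(P,L)$. The level sets of $Q_P$ are spheres or planes, so their area inside a ball of radius $r$ is at most $4\pi r^2$. By the coarea formula, the part of $S(P,L)$ inside such a ball has volume at most $C\ell r^2$. We split the integral defining $\cJ$ into the region $|\xi-\xi'|\le\ell$ and dyadic shells. Each piece contributes at most $C\ell$, and so $\cJ\le Cc\,\ell\log(1/\ell)\to0$.
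\end{proof}

\subsubsection{Superposition of free waves}

For an admissible function $v$ on $\R^4$, a sign $s$ and $\sigma\in\R$, consider the slice
\[
S_{s,\sigma}=\{\vp:E_1+\sigma>0,\ \hat v(s(E_1+\sigma),\vp)\neq0\},
\]
and let $\cJ(v)=\sup_{s,\sigma}\cJ(S_{s,\sigma})$. If $\hat v$ vanishes for $|\sigma_2|>L_2$, then
\be
S_{s,\sigma}\subset S\big((sP^0-\sigma,\vP),L_2\big).
\label{eq:slices}
\ee

\begin{lemma}
\label{lem:super}
Let $v,w$ be admissible, with $\hat v=0$ for $|\sigma_1|>L_1$ and $\hat w=0$ for $|\sigma_1|>L_1'$. Then for each of the four kernels,
\[
|\langle v,Dw\rangle|\le C\big(L_1L_1'\,\cJ(v)\,\cJ(w)\big)^{1/2}\,|v|_P\,|w|_P .
\]
\end{lemma}

\begin{proof}
We may assume that $\hat v$ vanishes outside the half-space $sp^0>0$ and $\hat w$ outside $s'p^0>0$, for some signs $s,s'$. For an interval $Z$, let $v_Z$ be the part of $v$ with $\sigma_1\in Z$. It is an integral over $\sigma\in Z\cap[-L_1,L_1]$ of free waves as in Lemma~\ref{lem:free}, multiplied by the phases $e^{-is\sigma t}$. The Minkowski and Cauchy--Schwarz inequalities give
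\be
\int D^\sym|v_Z|^2\le C\min(|Z|,L_1)\,\cJ(v)\,|v_Z|_P^2 .
\label{eq:slab}
\ee
Taking $Z=\R$ proves the lemma for the three delta kernels.

It remains to estimate $\cN(v,w)$. The function $F$ in \eqref{eq:N} is continuous with compact support, and $\bar vw$ is smooth and integrable against $D^\sym$. Test \eqref{eq:commutator} with $\bar vw\,\zeta(\varepsilon\,\cdot)$, where $\zeta\in C_c^\infty$ and $\zeta(0)=1$, and let $\varepsilon\to0$. This gives
\be
2i\int F(k)\sgn(k^0)\,d\nu(k)=\langle v,(D^\ret-D^\adv)w\rangle .
\label{eq:sign}
\ee
So $\cN$ is controlled by \eqref{eq:slab} whenever $k^0$ has only one sign in \eqref{eq:N}. This is the case if $s\ne s'$.

Now let $s=s'$. Suppose that $k\neq0$ lies on the cone $|k^0|=c|\vk|$, and that $p$ and $p+k$ lie in the half-space. Since $|\nabla E_1|<c$, the difference $\sigma_1(p+k)-\sigma_1(p)$ is non-zero and has the sign of $sk^0$. Hence $k^0$ has only one sign in $\cN(v_Z,w_{Z'})$ if the intervals $Z,Z'$ are disjoint.

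Let $L^*=\max(L_1,L_1')$ and bisect $[-L^*,L^*]$ repeatedly. Two distinct points are separated at exactly one step. By dominated convergence, $\cN(v,w)=\sum\cN(v_Z,w_{Z'})$, where the sum runs over all ordered pairs $(Z,Z')$ which form the two halves of an interval in this process. We apply \eqref{eq:sign} and \eqref{eq:slab} to each term. For each fixed length $l=2^{-n}L^*$ of the halves, $\sum|v_Z|_P|w_{Z'}|_P\le|v|_P|w|_P$. Finally,
\[
\sum_{l}\min(l,L_1)^{1/2}\min(l,L_1')^{1/2}\le C(L_1L_1')^{1/2}.\qedhere
\]
\end{proof}

\subsubsection{Summation}

Decompose $\psi=\sum\psi_{L_1L_2}$, where $L_1,L_2\in\{2,4,8,\dots\}$ and $L_j/2\le\langle\sigma_j\rangle<L_j$ on the corresponding piece. Do the same for $\phi$. By \eqref{eq:fibers}, \eqref{eq:slices} and Lemmas~\ref{lem:J}(a) and~\ref{lem:super},
\[
|\langle\phi_{L_1L_2},D\psi_{L_1'L_2'}\rangle|\le C(L_1L_1')^{1/2}(L_2L_2')^{1/4}\,\|\phi_{L_1L_2}\|_0\,\|\psi_{L_1'L_2'}\|_0 .
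\]
Exchanging the particles maps the set of four kernels to itself. So the same bound holds with the exponents $1/2$ and $1/4$ interchanged. The geometric mean of the two bounds has the factor $(L_1L_2L_1'L_2')^{3/8}$. For $\beta>3/8$, the Cauchy--Schwarz inequality gives $\sum(L_1L_2)^{3/8}\|\psi_{L_1L_2}\|_0\le C\|\psi\|_\beta$. This proves \eqref{eq:bound}. For equal masses, Lemma~\ref{lem:J} contributes one extra factor $c$. \qed

\subsection{Proof of Theorem \ref{thm:existence}}
\label{sec:proofexistence}

In the Feynman case the two signs of the frequency propagate in opposite time directions. We need to know that they decouple. Write $B=B^{\{1,2\}}$ as a matrix $(B_{ss'})$ with $s,s'\in\{+,-\}^2$. Norms of $B$ and of its entries refer to maps $\cH^b\otimes\cH^b\to\cH^{-b}\otimes\cH^{-b}$. Let $\Pi_L$ be the projection onto functions whose two temporal frequencies lie in $[-L,L]$. Fix $\beta\in(3/8,b)$. If $m_1\ne m_2$, then \eqref{eq:Bbound} gives
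\be
\|(1-\Pi_L)B\|+\|B(1-\Pi_L)\|\le CL^{\beta-b}\qquad\text{for all }c\geq1 .
\label{eq:tails}
\ee

\begin{lemma}
\label{lem:decoupling}
If $m_1\neq m_2$ and $s\ne s'$, then $\|B_{ss'}\|\to0$ as $c\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, it suffices to treat $\Pi_LB_{ss'}\Pi_L$ for fixed $L$. So let $\phi,\psi$ be admissible, with $\|\phi\|_0,\|\psi\|_0\le1$ and with Fourier supports in $\{|p_j^0-s_jE_j|\le L\}$ and $\{|p_j^0-s_j'E_j|\le L\}$, respectively. We must show that $\langle\phi,D\psi\rangle\to0$ uniformly. Fix $\Lambda\geq1$ and split \eqref{eq:fibers} at $|\vP|=\Lambda c$.

First let $|\vP|>\Lambda c$. To the part of $\phi$ with $E_1\le E_2$ we apply Lemma~\ref{lem:super}, using Lemma~\ref{lem:J}(b) for $\phi$ and Lemma~\ref{lem:J}(a) for $\psi$. For the other part we exchange the particles. The total contribution is at most $C_L\Lambda^{-1/4}$.

Now let $|\vP|\le\Lambda c$, and say $m_1>m_2$. With $\mathcal E_\pm=\sqrt{(m_1\pm m_2)^2c^4+c^2|\vP|^2}$, the triangle inequality gives
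\[
E_1+E_2\geq\mathcal E_+,\qquad -\mathcal E_-\le-c|\vP|\le E_1-E_2\le\mathcal E_- .
\]
For large $c$ we have $\mathcal E_+-\mathcal E_->4L$. Also, $\phi_P\neq0$ requires $|P^0-s_1E_1-s_2E_2|\le2L$ for some $\vp$, and similarly for $\psi_P$. So both can be non-zero only if $\{s,s'\}=\{(+,-),(-,+)\}$ and $|P^0|\le c|\vP|+2L$. By \eqref{eq:slices} and Lemmas~\ref{lem:J}(c) and~\ref{lem:super}, this contribution tends to zero. We let $c\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

For $\gamma\geq1$, let $W_j$ be multiplication by $e^{-\gamma t_j}$ in the retarded case and by $\operatorname{diag}(e^{-\gamma t_j},e^{\gamma t_j})$ in the Feynman case. Only values near $[0,T]$ matter, so these functions and their inverses may be cut off smoothly elsewhere. With $W=\bigotimes_jW_j$, the norm $\|u\|_{\cY,\gamma}=\|Wu\|_\cY$ is equivalent to that of $\cY$, with constants independent of $c$.

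On each component, $W_jI_jW_j^{-1}$ is multiplication by $\chi$, followed by convolution with $\pm\theta(t)e^{-\gamma t}$ or $\theta(-t)e^{\gamma t}$. Its norm from $\cH^{-b}$ to $\cY_j$ is therefore at most
\[
C\sup_{\tau\in\R}\frac{\langle\tau\rangle^{a+b}}{\sqrt{\gamma^2+\tau^2}}\le C\gamma^{a+b-1}=C\gamma^{-1/20}.
\]
In the retarded case $B^e$ commutes with $W$. In the Feynman case its diagonal entries do, and the other entries are multiplied by smooth functions of the times. Hence
\be
\|\sA^e\|_{\cY,\gamma}\le C|\lambda_{ij}|\,\gamma^{-1/10}\Big(\|B^e\|+C_\gamma\max_{s\ne s'}\|B^e_{ss'}\|\Big).
\label{eq:contraction}
\ee
Here $C$ is independent of $\gamma$ and $c$, the constant $C_\gamma$ is independent of $c$, and $C_\gamma=0$ in the retarded case. The same bound holds for $A^e$ in the corresponding quotient norm on $\Banach_c$.

Choose $\varepsilon_N>0$ with $\sum_{M\neq\emptyset}\varepsilon_N^{|M|}\le\frac12$. If \eqref{eq:contraction} is at most $\varepsilon_N$ for all pairs, the operators on the right of \eqref{eq:pairsum} and \eqref{eq:ladder} have norm at most $\frac12$. The Neumann series then gives the unique solution, whose weighted norm is at most twice that of $\psi^\free$.

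For (a) we take $\gamma$ large. In this case $\sA^e$ commutes with restriction to a shorter time interval, so the solutions are compatible by uniqueness. For (b) we take $\gamma=1$ and small couplings. For (c), we first use \eqref{eq:Bbound} to fix $\gamma$, independently of $c$, such that the first term of \eqref{eq:contraction} is at most $\varepsilon_N/2$. By Lemma~\ref{lem:decoupling}, the second term is at most $\varepsilon_N/2$ for all $c\geq c_0$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
\label{sec:prooflimit}

We keep the value of $\gamma$ just chosen, omit the pairs with $\lambda_{ij}=0$, and display the dependence on $c$. Let $\cY_+\subset\cY$ be the component in which all signs are $+$. Put $h_j=-\Delta_j/(2m_j)$ and $U_j=e^{-ih_jt_j}$.

\paragraph{Convergence of the interaction.}
Let $B^+_c$ be the entry of $B$ with $s=s'=(+,+)$. We claim that, strongly,
\be
B^+_c\to B_\infty:=U_1^*U_2^*\,\frac{\delta(t_1-t_2)}{|\vx_1-\vx_2|}\,U_1U_2 .
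\label{eq:strong}
\ee
By \eqref{eq:Bbound}, it suffices to check this on functions $u$ with $\hat u\in C_c^\infty(\R^8)$.

Each of the four kernels tends to $\delta(t)/|\vx|$ as a tempered distribution. For the delta kernels this follows by dominated convergence. For $D^F$ we use in addition that $\int d^3\vk\;c|\vk|^{-1}|f(\pm c|\vk|,\vk)|=O(1/c)$ for every Schwartz function $f$.

The rest energies cancel in $B_c^+$, so we may replace $E_j$ by $K_j=E_j-m_jc^2\geq0$ in the phases. Put $\eta_c=\rho_1\rho_2\,e^{-iK_1t_1-iK_2t_2}u$. The functions $\hat\eta_c$ converge in $C_c^\infty$ to the Fourier transform of $U_1U_2u$. The Fourier transform $F_c(p_1,p_2)$ of $D\eta_c$ is obtained by applying $D$ to the Schwartz function
\[
z\mapsto(2\pi)^{-4}\int d^4y\;e^{ip_1\cdot(y+z)+ip_2\cdot y}\,\eta_c(y+z,y).
\]
By the Banach--Steinhaus theorem, $F_c$ converges locally uniformly to the corresponding expression for $c=\infty$. It vanishes for $|p_1^0+p_2^0|>R$, with some $R$ independent of $c$.

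The Fourier transform of $B_c^+u$ at $(\tau_1,\vp_1,\tau_2,\vp_2)$ equals $\rho_1\rho_2\,F_c(\tau_1+K_1,\vp_1,\tau_2+K_2,\vp_2)$. For $|\tau_1|,|\tau_2|\le L$, it vanishes unless $K_1+K_2\le R+2L$. This confines $|\vp_j|^2=2m_jK_j+K_j^2/c^2$ to a bounded set. Hence $\Pi_LB_c^+u\to\Pi_LB_\infty u$ in $L^2$. The bounds \eqref{eq:Bbound} and \eqref{eq:tails} pass to $B_\infty$ by Fatou's lemma, and \eqref{eq:strong} follows on letting $L\to\infty$.

\paragraph{Convergence of the solutions.}
Define $\sA_\infty^e$ on $\cY_+$ by \eqref{eq:defA}, with $B_\infty$ in place of $B$. By \eqref{eq:strong} and Lemma~\ref{lem:decoupling}, $\sA_c^eu\to\sA_\infty^eu$ for every $u\in\cY_+$. Regard $\varphi_0$ as a constant element of $\cY_+$. Then \eqref{eq:data} reads $\psi^\free=\Phi\varphi_0$, and $\psi_c=\Phi u_c$ with
\be
u_c=\sum_{k=0}^\infty\Big(\sum_{M\ne\emptyset}(-1)^{|M|+1}\sA_c^M\Big)^k\varphi_0 .
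\label{eq:neumann}
\ee
Each term converges as $c\to\infty$, and the $k$-th term has norm at most $2^{-k}\|\varphi_0\|_{\cY,\gamma}$. So $u_c\to u_\infty$ in $\cY$, where $u_\infty\in\cY_+$ is given by the same series with $\sA_\infty$.

The contractions $\prod_j\rho_je^{-iK_jt_j}$ converge strongly to $U(\vt)=\prod_jU_j$, uniformly on $[0,T]^N$. The range of $u_\infty$ is compact in $L^2$. Therefore \eqref{eq:limit} holds with $U(\vt)u_\infty(\vt)$ in place of $\varphi(\vt)$. It remains to identify this function.

\paragraph{Reduction to bounded potentials.}
Replace $|\vx|^{-1}$ by $\min(n,|\vx|^{-1})$ in $B_\infty$, and call the resulting objects $B_{(n)}$, $\sA_{(n)}^e$ and $u_{(n)}$. As quadratic forms, $0\le B_{(n)}\le B_\infty$. So the operators $\sA^e_{(n)}$ obey the same contraction bound. By the Cauchy--Schwarz inequality and dominated convergence,
\[
\|(B_\infty-B_{(n)})u\|_{\cH^{-b}\otimes\cH^{-b}}^2\le\|B_\infty\|\,\langle u,(B_\infty-B_{(n)})u\rangle\to0
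\]
for every Schwartz function $u$. Hence $B_{(n)}\to B_\infty$ strongly, and $u_{(n)}\to u_\infty$ in $\cY$ by the argument used for \eqref{eq:neumann}.

For $e=\{i,j\}$ put $t_e=\min(t_i,t_j)$ and
\be
V_e(\tau)=\lambda_{ij}\,e^{i(h_i+h_j)\tau}\min\big(n,|\vx_i-\vx_j|^{-1}\big)\,e^{-i(h_i+h_j)\tau}.
\label{eq:V}
\ee
Then
\be
(\sA^e_{(n)}u)(\vt)=-i\int_0^{t_e}d\tau\;V_e(\tau)\,u(\vt)\big|_{t_i=t_j=\tau}.
\label{eq:An}
\ee
For Schwartz functions this follows from \eqref{eq:defA} by mollifying $\chi$, and it extends to $\cY_+$ by continuity. Formula \eqref{eq:An} also defines an operator on $C([0,T]^N;L^2)$. For the supremum norm with weight $e^{-\gamma'\sum_j t_j}$, its norm is at most $n|\lambda_{ij}|/(2\gamma')$. Taking $\gamma'$ large shows that $u_{(n)}$ is the only continuous solution of
\be
u=\varphi_0+\sum_{M\neq\emptyset}(-1)^{|M|+1}\sA_{(n)}^Mu .
\label{eq:limiteq}
\ee

\paragraph{Identification of the limit.}
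We show that \eqref{eq:limiteq} is solved by the Dyson series
\be
w(\vt)=\sum_{k=0}^\infty(-i)^k\sum_{e_1,\dots,e_k}\ \int_{\substack{0<\tau_1<\dots<\tau_k\\ \tau_l<t_{e_l}\ \text{for all }l}}d^k\tau\;V_{e_k}(\tau_k)\cdots V_{e_1}(\tau_1)\,\varphi_0 ,
\label{eq:dyson}
\ee
which converges absolutely and uniformly. The argument is that of Cartier and Foata \cite{CF}. Call $(e_l,\tau_l)$ a \emph{rung}. Call it \emph{final} if no later rung shares a particle with it. In each term of \eqref{eq:dyson}, the pairs of the final rungs form a matching $M_0$, which is non-empty if $k\geq1$.

By \eqref{eq:An}, applying $\sA^M_{(n)}$ to $w$ adds one rung $(e,\tau)$ with $\tau<t_e$ for each $e\in M$. It also requires all old rungs which meet $e$ to be earlier than $\tau$. The new factor $V_e(\tau)$ commutes with the factors of all later rungs, because they act on other particles. It can therefore be moved to its time-ordered position. It follows that $\sA^M_{(n)}w$ consists of exactly those terms of \eqref{eq:dyson} for which $M\subset M_0$, each taken once. Since $\sum_{\emptyset\neq M\subset M_0}(-1)^{|M|+1}=1$ for $M_0\ne\emptyset$, the function $w$ solves \eqref{eq:limiteq}. Thus $u_{(n)}=w$.

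Let $H_S^{(n)}$ be $H_S$ with the truncated potentials. Then \eqref{eq:dyson} is the Dyson series of the piecewise constant Hamiltonian $H^{(n)}_{\{j:\,t_j>\tau\}}$. So $U(\vt)w(\vt)$ is given by \eqref{eq:phi}, with $H_S^{(n)}$ in place of $H_S$.

Now we use that the couplings are real. By Hardy's inequality and the Kato--Rellich theorem, Schwartz space is a common core of $H_S$ and all $H_S^{(n)}$, and $H_S^{(n)}f\to H_Sf$ on it. The unitary groups therefore converge strongly \cite[Thms.~VIII.21, VIII.25]{RS}. Letting $n\to\infty$ gives $U(\vt)u_\infty(\vt)=\varphi(\vt)$. \qed

\subsection{Proof of Theorem \ref{thm:pairsum}}

The first three steps of Sec.~\ref{sec:prooflimit} apply to \eqref{eq:pairsum} as well. They give convergence to $\widetilde\varphi=U\widetilde u$, where $\widetilde u=(1-\sum_e\sA_\infty^e)^{-1}\varphi_0$, and they show that $\widetilde u$ is the limit of the solutions with truncated potentials.

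Multiply all couplings by $\varepsilon\in(0,1]$, and denote the two limits by $\widetilde u^\varepsilon$ and $u^\varepsilon_\infty$. Comparing their Neumann series in $\cY$, we find $u_\infty^\varepsilon=\varphi_0+O(\varepsilon)$ and
\[
\widetilde u^\varepsilon=u_\infty^\varepsilon+\varepsilon^2\sum_{|M|=2}\sA_\infty^M\varphi_0+O(\varepsilon^3).
\]
By Thm.~\ref{thm:limit}, $\|u_\infty^\varepsilon(\vt)\|=\|\varphi_0\|$. Hence
\be
\|\widetilde u^\varepsilon(t,\dots,t)\|^2=\|\varphi_0\|^2-2\varepsilon^2\,r(t)+O(\varepsilon^3),
\label{eq:normexp}
\ee
where
\[
r(t)=\operatorname{Re}\sum_{M=\{e,f\}}\int_0^t\!\!\int_0^td\tau\,d\tau'\;\langle V_e(\tau)\varphi_0,V_f(\tau')\varphi_0\rangle .
\]
Here the sum runs over matchings with two elements, $\varphi_0\in C_c^\infty$, and $V_e$ is \eqref{eq:V} with $n=\infty$. The formula follows from \eqref{eq:An} by letting $n\to\infty$. Hardy's inequality justifies this limit and shows that the integrand is continuous. Thus, as $t\to0$,
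\[
t^{-2}\,r(t)\to\int_{\R^{3N}}\mathcal V\,|\varphi_0|^2,\qquad \mathcal V=\sum_{M=\{e,f\}}V_e(0)V_f(0).
\]

The function $\mathcal V$ does not vanish identically. To see this, take two disjoint pairs with non-zero couplings, keep the distance within each equal to one, and send all other distances to infinity. Choose $\varphi_0\ne0$ with support in an open set where $\mathcal V$ has a strict sign. Then $r(t)\neq0$ for some small $t$. By \eqref{eq:normexp}, the norm at this time differs from $\|\varphi_0\|$ for all small $\varepsilon$.

Finally we restore the original couplings by scaling. The substitution $u\mapsto u(\vt/\varepsilon^2,\vx_1/\varepsilon,\dots,\vx_N/\varepsilon)$ turns the operators \eqref{eq:An} with parameters $(\varepsilon\lambda_{ij},n)$ into those with parameters $(\lambda_{ij},n/\varepsilon)$. By uniqueness it maps the truncated solutions to each other on $[0,\varepsilon^2T]^N$, and hence also their limits. So for the couplings $\lambda_{ij}$ and the datum $\varphi_0(\cdot/\varepsilon)$, the norm at time $\varepsilon^2t$ differs from the initial norm. \qed

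\section{Conclusions}
\label{sec:conclusions}

We have shown that direct interactions along light cones and the ladder Bethe--Salpeter equation both reproduce the Coulomb dynamics of $N$ particles with distinct masses as $c\to\infty$. The limit also decides between the two $N$-particle equations considered here: from four particles on, the sum of pair terms fails, and the counterterms in \eqref{eq:ladder} give the correct answer.

Two restrictions remain. The first is the condition on the masses, which excludes identical particles from Thm.~\ref{thm:limit}. By the remark after Thm.~\ref{thm:bound}, our estimate is not uniform in that case. A proof would have to use cancellations for pairs of opposite frequency, for instance those due to the reality of the couplings. The second restriction is the cutoff in time. Since the limit has long-range forces, we expect that it can be removed only if $\psi^\free$ is modified by logarithmic phases, as in Coulomb scattering. It would also be interesting to compute the first correction in $1/c$, which should distinguish light cone interactions from the Bethe--Salpeter equation.

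\end{document}
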